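\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\bad}{\mathit{bad}}

\title{Every preference domain for stable matching has one of six types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
En and Faenza proved that path-independent choice functions generate every finite lattice of stable matchings and make the minimum cost stable matching problem NP-hard. We determine exactly which preferences have these effects, as part of a complete classification. Let $\Gamma$ be \emph{any} set of consistent choice functions, substitutable or not, and consider the many-to-one markets whose firms choose according to $\Gamma$. Four local conditions sort all such $\Gamma$ into six types. The type determines the complexity of deciding existence, recognizing stable pairs, listing, optimizing, and counting. Under substitutability, only four classes of lattices arise: trivial, Boolean, distributive, and all. Without substitutability, existence can be decided in polynomial time if a new applicant never changes the fate of two other applicants, and is NP-hard otherwise. We also give a version for many-to-many markets.
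\end{abstract}

\section{Introduction}

In the model of \citet{gale1962}, agents rank their possible partners one by one. Many applications need more: a firm may have a budget, a minimum size, or jobs that are done in teams. Following \citet{kelso1982} and \citet{roth1984}, one describes such a firm by a choice function, which selects a subset from each set of applicants. A clearinghouse must decide which choice functions it lets firms report. We call this set its \emph{domain}. A basic task of the theory is to predict, from the domain, what the stable matchings look like and what can be computed about them.

The answer is known for several important domains. Ranked lists give exactly the distributive lattices \citep{knuth1976,blair1984}, and a stable matching of minimum cost can be found efficiently \citep{irving1987}. Distributivity persists for path-independent choice functions that obey the law of aggregate demand \citep{alkan2002,fleiner2003}, and so does the representation by rotations \citep{faenza2023,karzanov2025}. Path-independence alone still gives a lattice \citep{blair1988}. Answering a question of Blair, \citet{en2025} showed that every finite lattice arises in this way, and that linear optimization is NP-hard. Their markets are many-to-many, and their choice functions are tailored to the instance. This leaves open which features of the preferences are responsible, and what happens in the domains in between.

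Once complementarities are allowed, stable matchings may fail to exist \citep{hatfield2005,hatfield2008}, and complexity has been studied one model at a time. For instance, existence is NP-complete with couples \citep{ronn1990} and with lower quotas of three \citep{biro2010}, but can be decided in polynomial time with lower quotas of two \citep{boehmer2022}.

\smallskip
\noindent{\bf Our contributions.} We classify all domains for many-to-one markets, as \citet{schaefer1978} did for Boolean constraint languages. Our only assumption is the usual one of consistency: removing rejected applicants does not change the choice. We do not assume that the domain is substitutable, contains the ranked lists, or is closed under any operation.

For a choice function $C$, let $R(S)=S\setminus C(S)$ be the set of rejected applicants, and write $S+a$ for $S\cup\{a\}$. We call $C$
\begin{itemize}
\item \emph{substitutable} if $S\subseteq S'$ implies $R(S)\subseteq R(S')$;
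\item \emph{conjunctive} if $R(S\cap S')=R(S)\cap R(S')$ for all $S,S'$;
\item \emph{nonexpansive} if $|R(S)\,\triangle\,R(S+a)|\le 1$ for all $S$ and $a$;
\item \emph{fold-free} if it has no \emph{fold}, that is, no set $S$ and distinct $a,b\notin S$ such that $R$ takes exactly three different values on $S$, $S+a$, $S+b$, $S+a+b$.
\end{itemize}
It is \emph{trivial} if $R(S)=S\cap K$ for a fixed set $K$. A domain has one of these properties if all its members do, and it is \emph{expansive} if it is not nonexpansive. Conjunctive functions are substitutable, so every domain has exactly one of the six types in Table~\ref{tab:main}. The substitutable domains, also called path-independent, have type 1, 2, 3 or 5. Our first result answers Blair's question for each of them.

\begin{table}[t]
\centering\small
\begin{tabular}{clcccc}
\toprule
Type & The domain is & Existence & Stable pair, listing & Min.\ cost & Counting\\
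\midrule
1 & nonexpansive, fold-free & P & P & P & P\\
2 & nonexpansive, not fold-free, substitutable & always & P & P & \#BIS\\
3 & expansive, conjunctive & always & P & hard & \#BIS\\
4 & nonexpansive, not fold-free, not substitutable & P & P & hard & hard\\
5 & expansive, substitutable, not conjunctive & always & hard & hard & hard\\
6 & expansive, not substitutable & hard & hard & hard & hard\\
\bottomrule
\end{tabular}
\caption{The six types. The problems and the entries are defined in Section~\ref{sec:markets}.}
\label{tab:main}
\end{table}

\begin{theorem}[Only four classes of lattices arise]\label{thm:lattices}
Let $\Gamma$ be a path-independent domain. Up to isomorphism, the stable matching lattices of $\Gamma$-markets are exactly
\begin{enumerate}[(i)]
\item the one-element lattice, if $\Gamma$ is trivial;
\item the finite Boolean lattices, if $\Gamma$ is nontrivial and of type 1;
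\item the finite distributive lattices, if $\Gamma$ is of type 2 or 3;
\item all finite lattices, if $\Gamma$ is of type 5.
\end{enumerate}
In case (iv), a lattice $X$ is realized with $O(|X|^2)$ agents. Each worker ranks at most three firms, and each firm uses one of two fixed members of $\Gamma$.
\end{theorem}

Thus a domain that produces one non-distributive lattice produces them all. Our second result gives the complexity of five basic problems for every domain.

\begin{theorem}[The type determines the complexity]\label{thm:complexity}
For every domain $\Gamma$, the complexity of existence, stable pair, listing, minimum cost and counting over $\Gamma$-markets is as in Table~\ref{tab:main}. The algorithms need only oracle access to the choice functions. The hardness results hold even if each worker ranks at most three firms and all firms use a fixed finite subset of $\Gamma$.
\end{theorem}

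We point out three consequences. First, both main theorems of \citet{en2025} already hold in many-to-one markets where every agent has at most three acceptable partners (Example~\ref{ex:six}). Indeed, they hold once ranked lists are combined with \emph{any one} path-independent function that violates the law of aggregate demand. Second, distributivity is not what makes optimization easy. In type 3 the lattice is distributive and its Birkhoff representation can be computed efficiently, yet linear optimization is NP-hard. Third, unless $\mathrm{P}=\mathrm{NP}$, there is a unique largest tractable domain for the existence problem among those that allow complementarities: the nonexpansive choice functions. It contains lower quotas of two and arbitrary two-person teams (Example~\ref{ex:teams}), which may be freely mixed with substitutable firms that obey the law of aggregate demand.

Our last result covers many-to-many markets, including the model of \citet{roth1984} studied by Blair and by En and Faenza.

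\begin{theorem}[Many-to-many markets]\label{thm:many}
Let firms choose from a domain $\Gamma_F$ and workers from a path-independent domain $\Gamma_W$, where both domains contain all ranked lists. Let $\Gamma=\Gamma_F\cup\Gamma_W$. Then existence, stable pair and minimum cost have the complexity given in Table~\ref{tab:main} for the type of $\Gamma$. If $\Gamma$ is path-independent, the stable matching lattices are exactly the finite distributive lattices when $\Gamma$ obeys the law of aggregate demand, and all finite lattices otherwise.
\end{theorem}

We do not treat ties, multiple contracts between the same two agents, or complementarities on both sides at once.

\smallskip
\noindent{\bf The techniques: Theorem~\ref{thm:lattices}.} We view a firm as a Boolean gate that turns applications into rejections. A worker is a wire that turns a rejection at one firm into an application at the next. Stable matchings are then the consistent states of a network with feedback. The main observation is that a single violation of any of our four conditions yields a specific gate: negation, disjunction, duplication, or comparison (Lemma~\ref{lem:gates}). A domain of type 5 therefore simulates every monotone circuit. Feeding a circuit for a closure operator back into itself produces any prescribed lattice.

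\smallskip
\noindent{\bf The techniques: Theorem~\ref{thm:complexity}.} The same gates give all the hardness results. In the other direction, when no firm violates a condition, that condition passes to a single map on a Boolean cube whose fixed points are the stable matchings. In types 1 to 4 we describe these fixed points in polynomial time, by two-variable equations, by a partial order, or by a 2-CNF formula (Section~\ref{sec:fixed}).

\smallskip
\noindent{\bf Additional related work.} The closest methodological precedent is the theory of network stability. \citet{subramanian1994} expressed the marriage and roommates problems as Boolean networks, and \citet{mayr1992} studied how the complexity of such networks depends on their gates. \citet{feder1992,feder1995} developed the theory of nonexpansive networks and identified nonexpansiveness as the boundary of tractability. The network viewpoint and Lemma~\ref{lem:feder} are due to these authors, and the existence column of Table~\ref{tab:main} is the market counterpart of their results. Our contribution is to determine which networks an arbitrary set of choice functions can express, and to obtain from this an exhaustive classification of lattices and of all five problems.

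Fixed point descriptions of stability appear in \citet{adachi2000,fleiner2003,echenique2004,hatfield2005}, and fixed points of conjunctive networks were studied by \citet{jarrah2010}. Types 2 and 4 generalize the marriage and roommates problems, respectively. For those two problems, approximate counting was classified by \citet{chebolu2012a,chebolu2012b}. For roommates, the median structure and the hardness of optimization are known \citep{feder1992,cheng2011}, and \citet{fleiner2010} gave an algorithm that allows choice functions. If only pairs may block, existence is guaranteed on a domain larger than the substitutable one \citep{guinazu2026}. We use the standard notion in which a firm may block with a set of workers.

\section{Preliminaries}\label{sec:prelim}

All markets, lattices and ground sets are finite, while domains may be infinite. We identify sets with their $0/1$ vectors, and write $\oplus$ for addition modulo two and $d$ for Hamming distance. The set of fixed points of a map $T$ is $\Fix(T)$.

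\subsection{Matching markets, stability, and domains}\label{sec:markets}

A \emph{choice function} on a ground set $N$ is a map $C:2^N\to 2^N$ with $C(S)\subseteq S$. We always assume \emph{consistency}: $C(S)\subseteq S'\subseteq S$ implies $C(S')=C(S)$. The \emph{law of aggregate demand} requires $|C(S)|\le|C(S+a)|$ for all $S,a$. For substitutable $C$ it is equivalent to nonexpansiveness, since both say that $|R(S+a)|\le|R(S)|+1$.

\begin{definition}[$\Gamma$-markets and stability]
A \emph{domain} is a set $\Gamma$ of choice functions. In a \emph{$\Gamma$-market}, each firm $f$ has a choice function $C_f$ that is a copy of a member of $\Gamma$, on a ground set $N_f$ of workers. Each worker $w$ strictly ranks some of the firms $f$ with $w\in N_f$, and prefers these to being unmatched. A \emph{matching} $\mu$ assigns each worker to at most one firm on the worker's list. It is \emph{stable} if, for every firm $f$, we have $C_f(\mu(f))=\mu(f)$ and there is no nonempty set $Z$ of workers, each preferring $f$ to their assignment, with $Z\subseteq C_f(\mu(f)\cup Z)$. \hfill$\diamond$
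\end{definition}

For substitutable firms it suffices to test singletons $Z$, which gives the definition in \citet{en2025}. In that case the stable matchings are ordered as in \citet{blair1988}: $\mu\succeq\mu'$ if $C_f(\mu(f)\cup\mu'(f))=\mu(f)$ for all $f$.

We consider five problems. \emph{Existence} asks whether there is a stable matching, and \emph{stable pair} asks whether a given firm-worker pair lies in one. \emph{Listing} and \emph{counting} ask for all stable matchings and for their number. \emph{Minimum cost} asks for a cheapest stable matching, if there is one, given integer costs on pairs. The entries of Table~\ref{tab:main} have the following meaning.
\begin{itemize}
\item ``P'' means deterministic polynomial time, or polynomial delay for listing.
\item ``Always'' means that a stable matching exists and can be found in polynomial time.
\item ``Hard'' means NP-hard. For listing, it means that no algorithm is polynomial in the size of input and output unless $\mathrm P=\mathrm{NP}$. For counting, it means \#P-hard with no fully polynomial randomized approximation scheme (FPRAS) unless $\mathrm{NP}=\mathrm{RP}$.
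\item ``\#BIS'' means \#P-hard, and equivalent under approximation-preserving reductions to counting independent sets in bipartite graphs.
\end{itemize}

\begin{example}\label{ex:six}
A \emph{ranked list} chooses the best applicant on the list. The list $(a,b)$ has type 1. The list $(a,b,c)$ has type 2: it has a fold at $S=\{c\}$, and it is not conjunctive. Let $C^*$ on $\{a,b,c\}$ hire only $a$ if $a$ applies, and otherwise hire all applicants. Then $\{C^*\}$ has type 3, and $\{C^*,(a,b,c)\}$ has type 5. A firm that hires its whole ground set or nobody has type 4 if the ground set has two elements, and type 6 if it has three. \hfill$\triangle$
\end{example}

\begin{example}\label{ex:teams}
A firm with lower quota $\ell$ and upper quota $u\ge\ell$ hires nobody if fewer than $\ell$ workers apply, and otherwise hires the best applicants, up to $u$ of them. This function is nonexpansive if $\ell\le2$, and has type 6 if $3\le\ell\le|N|$. So Theorem~\ref{thm:complexity} contains the dichotomy of \citet{biro2010} and \citet{boehmer2022}.

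Next, suppose that production takes place in teams of two. Let $G$ be any graph on $N$, with edge values such that distinct matchings of $G$ have distinct total values. Let $C(S)$ be the set covered by the best matching of $G[S]$. This function is consistent. Compare the best matchings for $S$ and for $S+a$. Their symmetric difference has no component avoiding $a$, since switching along such a component would improve one of them. So the difference is empty or is a path starting at $a$, and at most one member of $S$ changes status. Hence $C$ is nonexpansive. \hfill$\triangle$
\end{example}

We use the following known facts. A subset of $\{0,1\}^m$ that is closed under the coordinatewise majority of three vectors is determined by its projections on sets of at most two coordinates \citep{schaefer1978}. When nonempty, such a set is called a \emph{median algebra}. A linear function can be minimized over the lower closed sets of a poset in polynomial time \citep{picard1976}. Counting lower closed sets is \#P-hard \citep{provan1983} and equivalent to \#BIS under approximation-preserving reductions \citep{dyer2004}. Counting independent sets in general graphs is \#P-hard and has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$ \citep{provan1983,dyer2004}.

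\subsection{Stable matchings as fixed points}

Fix a $\Gamma$-market. For a worker $w$ with list $(f_1,\dots,f_k)$, introduce bits $y_{w,1},\dots,y_{w,k}$ and the constant $y_{w,0}=1$. The bit $y_{w,j}$ records that $f_j$ has rejected $w$. We say that $w$ \emph{applies} to $f_j$ if $y_{w,j-1}=1$, and let $A_f(y)$ be the set of workers who apply to $f$. With $m$ the total length of the lists, define $T:\{0,1\}^m\to\{0,1\}^m$ by
\[
T(y)_{w,j}=1\iff w\in R_{f_j}\big(A_{f_j}(y)\big).
\]
For a matching $\mu$, set $y(\mu)_{w,j}=1$ if and only if $w$ strictly prefers $f_j$ to the assignment under $\mu$. Then the incidence vector of $\mu$ is an affine function of $y=y(\mu)$:
\begin{equation}\label{eq:affine}
\mathbf 1[(f_j,w)\in\mu]=y_{w,j-1}-y_{w,j}.
\end{equation}
The four conditions on $R$ make sense for any map between Boolean cubes, and we apply them to $T$ as well, saying \emph{monotone} in place of substitutable.

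\begin{lemma}[Stable matchings are fixed points]\label{lem:fixed}
The map $\mu\mapsto y(\mu)$ is a bijection from the stable matchings to $\Fix(T)$. If $\Gamma$ is substitutable, then $T$ is monotone and the bijection is an order-isomorphism. If $\Gamma$ is conjunctive, nonexpansive or fold-free, then so is $T$.
\end{lemma}

\begin{proof}
Let $A_f=A_f(y(\mu))$, the set of workers who weakly prefer $f$ to their assignment. We claim that $\mu$ is stable if and only if $C_f(A_f)=\mu(f)$ for all $f$. These equations imply stability by consistency. Conversely, let $\mu$ be stable and put $Z=C_f(A_f)\setminus\mu(f)$. By consistency, $C_f(\mu(f)\cup Z)=C_f(A_f)\supseteq Z$. Hence $Z=\emptyset$, and $C_f(A_f)=C_f(\mu(f))=\mu(f)$.

Since $y(\mu)_{w,j}=1$ exactly when $w\in A_{f_j}\setminus\mu(f_j)$, the equations say that $y(\mu)\in\Fix(T)$. Every fixed point satisfies $y_{w,j}\le y_{w,j-1}$, so it equals $y(\mu)$ for a unique matching $\mu$.

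Let $\mu,\mu'$ be stable and $\Gamma$ substitutable. If $y(\mu)\ge y(\mu')$, then $\mu(f)\cup\mu'(f)\subseteq A_f$, so $\mu\succeq\mu'$ by consistency. Now suppose that $\mu\succeq\mu'$ and that some $w\in\mu(f)$ strictly prefers $f$ to the assignment under $\mu'$. By substitutability $w\in C_f(\mu'(f)+w)$, contradicting the stability of $\mu'$. So $\mu\succeq\mu'$ implies $y(\mu)\ge y(\mu')$.

Finally, each bit of $y$ is read by at most one firm, and distinct firms write distinct bits. Thus $T$ inherits monotonicity, conjunctivity and nonexpansiveness. Now vary two bits. If one firm reads both, a fold of $T$ is a fold of that firm. Otherwise the two bits affect disjoint sets of coordinates, and $T$ takes one, two or four values.
\end{proof}

\section{Building markets from gates}\label{sec:gates}

In this section, we extract gates from a domain and assemble them into markets. Trivial choice functions satisfy all four conditions, so a domain that violates one of them is nontrivial. Throughout the section, $\Gamma$ is nontrivial.

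\subsection{The gates of a domain}

\begin{definition}[Gates and networks]
A \emph{gate} is a tuple $(C,S,I,O)$, where $C\in\Gamma$, the sets $S$ and $I$ are disjoint subsets of its ground set, and $O\subseteq S\cup I$. It has \emph{inputs} $I$ and \emph{outputs} $O$, and computes the map $X\mapsto R(S\cup X)\cap O$ for $X\subseteq I$.

A \emph{network} is a collection of gates in which every input is wired to one output, and every output is wired to at most one input. A \emph{state} assigns a bit to every output, so that each gate computes its outputs from the bits wired into it. A Boolean function is \emph{available} if it is computed by an acyclic composition of gates that uses each input variable and each gate output at most once. \hfill$\diamond$
\end{definition}

Since $\Gamma$ is nontrivial, there are $C\in\Gamma$, a set $S$, and elements $a\notin S$ and $b\in S$ with $b\in R(S)\,\triangle\,R(S+a)$. We call the gate $(C,S,\{a\},\{b\})$ a \emph{relay}. It computes the identity or the negation, so two copies in series compute the identity. Note that $a\in C(S+a)$, since otherwise consistency would give $C(S+a)=C(S)$.

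\begin{lemma}[Each violation yields a gate]\label{lem:gates}
The identity and \textsc{and} are available. Moreover:
\begin{enumerate}[(a)]
\item if $\Gamma$ is not substitutable, then \textsc{not} is available;
\item if $\Gamma$ is expansive, then $\textsc{copy}:x\mapsto(x,x)$ is available;
\item if $\Gamma$ is not conjunctive, then \textsc{or} is available;
\item if $\Gamma$ is nonexpansive and has a fold, then the comparator $(x,x')\mapsto(x\wedge x',x\vee x')$ is available.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a relay and turn $b$ into an input. The gate $(C,S-b,\{a,b\},\{b\})$ computes $x_a\wedge x_b$ if the relay is the identity. Otherwise it computes $\neg x_a\wedge x_b$, and we correct the first input with the relay itself.

(a) Some $S,a,b$ satisfy $b\in R(S)\setminus R(S+a)$. They define a negating relay.

(b) Take $S,a$ with $|R(S)\,\triangle\,R(S+a)|\ge2$. If $a$ were rejected from $S+a$, consistency would make this difference equal to $\{a\}$. So the difference contains two elements $b,c\in S$. Each output of the gate $(C,S,\{a\},\{b,c\})$ is $x_a$ or $\neg x_a$. A negated output occurs only if $\Gamma$ is not substitutable, and can then be corrected by (a).

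(c) If $\Gamma$ is not substitutable, combine \textsc{and} and \textsc{not}. Otherwise there are $C\in\Gamma$ and $b$ such that the upper closed family $\{S:b\in R(S)\}$ is not closed under intersection. This family has two distinct minimal members. Choose two such members $K,K'$ with $|K\cup K'|$ as small as possible. Pick $a\in K\setminus K'$ and $a'\in K'\setminus K$, and let $S=(K\cup K')\setminus\{a,a'\}$. Then $b\in S$, and $b$ is rejected from $S+a\supseteq K$, from $S+a'\supseteq K'$, and from $S+a+a'$. If $b$ were rejected from $S$, then $S$ would contain a minimal member $K''\ne K$, and $K\cup K''\subseteq S+a$ would be smaller than $K\cup K'$. So $(C,S,\{a,a'\},\{b\})$ computes \textsc{or}.

(d) Let $S,a,b$ be a fold, and view its four sets as the corners of a square. Two corners have the same value $V$ under $R$. They are opposite corners, since otherwise the three values would be pairwise at distance one, and the cube has no triangles. The other two corners have values $V\triangle\{p\}$ and $V\triangle\{q\}$ with $p\ne q$. In the gate $(C,S,\{a,b\},\{p,q\})$, each output therefore takes one of its values at a single corner, and these two corners are opposite. Up to negating inputs and outputs, this is the comparator. If $\Gamma$ is not substitutable, the negations are available. If it is, then $R(S)\neq R(S+a+b)$, as otherwise all four values would agree. So $V=R(S+a)=R(S+b)$, and the gate is already a comparator.
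\end{proof}

\subsection{Implementing networks as markets}

Below, the constants in size bounds depend on the finitely many members of $\Gamma$ that are used.

\begin{lemma}[Networks are markets]\label{lem:network}
Given a network, we can construct a $\Gamma$-market of linear size, with workers' lists of length at most three, whose stable matchings are in bijection with the states. For each output $o$ and each $\beta\in\{0,1\}$, there is an \emph{indicator pair} that belongs to a stable matching exactly when $o$ has value $\beta$. If $\Gamma$ is substitutable, the bijection is an order-isomorphism.
\end{lemma}

\begin{proof}
Insert two copies of a fixed relay, in series, after every output of the network. The states of the padded network correspond bijectively to the original states.

Create one firm for each gate $(C,S,I,O)$ of the padded network, and call the elements of $S\cup I$ its \emph{slots}. Each slot in $I$ has one incoming wire, slots in $S$ have none, and each slot has at most one outgoing wire. The input slot of an inserted relay has no outgoing wire, and its output slot has no incoming wire. Since original gates are wired only to inserted relays, the wires partition the slots into paths. Each path starts at a slot in some set $S$ and has at most three slots, which lie in distinct firms.

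Create one worker for each path. This worker plays the role of each slot on the path, and ranks the corresponding firms in the order of the path. Ground set elements outside $S\cup I$ are played by new workers with empty lists.

The coordinates of $y$ now correspond to the slots. The applicants to a firm are its slots in $S$, together with those slots in $I$ whose incoming wire starts at a coordinate equal to one. So, at the output slots, the equation $T(y)=y$ says that these bits form a state. Every other coordinate is determined by this state and is read by no firm. Lemma~\ref{lem:fixed} gives the bijection. If $\Gamma$ is substitutable, all coordinates of $y$ are monotone functions of the original state, which is itself a subvector of $y$. This gives the order-isomorphism.

Finally, the first relay after $o$ hires its input worker exactly when $o=1$. The second relay hires its output worker exactly when $o=0$.
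\end{proof}

We apply the lemma to two kinds of networks. The first needs \textsc{copy}.

\begin{lemma}[Expansive domains simulate circuits]\label{lem:circuit}
Let $\Gamma$ be expansive. Let $g:\{0,1\}^n\to\{0,1\}^n$ be computed by a circuit with $s$ nodes, each an available function of at most two arguments. We can construct a market as in Lemma~\ref{lem:network}, of size $O(n+s)$, whose stable matchings are in bijection with $\Fix(g)$. Every variable and every node of the circuit has indicator pairs. If $\Gamma$ is substitutable, the bijection is an order-isomorphism.
\end{lemma}

\begin{proof}
Use \textsc{copy} to duplicate each value as often as it is needed. For each $k$, wire the $k$-th result of the circuit through an identity back to the $k$-th variable. The rest of the network is acyclic, so a state is determined by the vector $x$ leaving these $n$ identities. A vector $x$ extends to a state exactly when $g(x)=x$. If $\Gamma$ is substitutable, all bits of the state are monotone in $x$. Now apply Lemma~\ref{lem:network}.
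\end{proof}

The second kind needs only comparators. Recall that the \emph{implication graph} of a 2-CNF formula has the literals as vertices, with arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$ for each clause $\ell\vee\ell'$.

\begin{lemma}[Folds simulate clauses]\label{lem:clauses}
Let $\Gamma$ be nonexpansive and have a fold. Let $\varphi$ be a 2-CNF formula in which each clause involves two distinct variables and the implication graph is acyclic. If $\Gamma$ is substitutable, assume also that each clause has the form $\neg u\vee v$. We can construct a market as in Lemma~\ref{lem:network}, of linear size, whose stable matchings are in bijection with the satisfying assignments of $\varphi$. Every variable has indicator pairs, and every coordinate of $y(\mu)$ is a constant or a literal. If $\Gamma$ is substitutable, the bijection is an order-isomorphism.
\end{lemma}

\begin{proof}
For a clause $\ell\vee\ell'$, apply a comparator to $(\neg\ell,\ell')$, and take its two results as the new values of $\neg\ell$ and $\ell'$. No negation is needed for a clause $\neg u\vee v$. If both literals are false, this component \emph{fires} and makes both true. Otherwise it changes nothing. For each variable, run a closed loop of wires through one identity and through the components of all clauses that contain the variable.

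Fix a state, and let $Z$ be the set of literals in clauses that fire. A literal that is made true must be made false again elsewhere on its loop, so $Z$ is closed under negation. Hence, if $\ell\vee\ell'$ fires, then $\ell$ has the predecessor $\neg\ell'\in Z$ in the implication graph. Thus every member of $Z$ has a predecessor in $Z$, and acyclicity gives $Z=\emptyset$. So each loop carries a single value, and these values satisfy $\varphi$. Conversely, every satisfying assignment gives a state.

Apply Lemma~\ref{lem:network}. In a state, every output carries a literal. At a relay, every coordinate of $y$ is a function of the single input. At a fold, only the two outputs $p,q$ vary. So every coordinate is a constant or a literal. In the substitutable case no negations occur, which gives the order-isomorphism.
\end{proof}

\section{Fixed points of nonexpansive and conjunctive maps}\label{sec:fixed}

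We turn to the tools for the positive results. In this section, $T:\{0,1\}^m\to\{0,1\}^m$ is given by an oracle. The first lemma is due to \citet{feder1992,feder1995}; we include a short proof.

\begin{lemma}[Nonexpansive maps]\label{lem:feder}
Let $T$ be nonexpansive. Then $\Fix(T)$ is closed under majority, and we can decide in polynomial time whether a given partial assignment extends to a fixed point. In particular, we can compute the projections of $\Fix(T)$ on all pairs of coordinates, and list $\Fix(T)$ with polynomial delay.
\end{lemma}

\begin{proof}
We have $d(Tx,Tx')\le d(x,x')$ for all $x,x'$. Say that $x$ lies \emph{between} $z$ and $z'$ if $d(z,x)+d(x,z')=d(z,z')$, that is, if $x$ agrees with $z$ and $z'$ wherever they agree. If $z,z'$ are fixed and $x$ lies between them, then $T$ cannot move $x$ farther from either. So $Tx$ also lies between them, at the same distances. The majority of three fixed points is the only point between each two of them, and hence it is fixed.

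\smallskip
\noindent\emph{Finding one fixed point.} Let $\Delta(x)=Tx\oplus x$, viewed as a set of coordinates. Given $x$ with $\Delta(x)\ne\emptyset$, perform the following walk for each $t\in\{0,\dots,m\}$ and each $i\in\Delta(T^tx)$. Start at $y=T^tx$. Flip coordinate $i$ of $y$ to obtain $y'$. If $Ty'$ differs from $Ty$ in a coordinate $j$, continue with $(y',j)$ in place of $(y,i)$. Stop if there is no such $j$, or after $m$ flips.

We claim that, if $T$ has a fixed point $z$, then some point $T^tx$ or some point on these walks has $|\Delta|<|\Delta(x)|$. The distances $d(T^tx,z)$ do not increase with $t$, so some $y=T^tx$ with $t\le m$ satisfies $d(Ty,z)=d(y,z)$. Also $|\Delta(y)|\le|\Delta(x)|$, and we may assume equality. Half of the coordinates in $\Delta(y)$ are then coordinates where $y$ differs from $z$. Choose one of them as $i$. We have
\begin{equation}\label{eq:invariant}
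d(Ty,z)=d(y,z),\qquad i\in\Delta(y),\qquad y_i\ne z_i.
\end{equation}
After the flip, $d(Ty',z)\le d(y',z)=d(Ty,z)-1$. So $Ty'$ differs from $Ty$ in exactly one coordinate $j$, with $(Ty)_j\ne z_j$, and $d(Ty',z)=d(y',z)$. Moreover $j\ne i$, because $(Ty)_i=z_i$. If $j\in\Delta(y)$, then $|\Delta(y')|=|\Delta(y)|-2$ and we are done. Otherwise $\Delta(y')=\Delta(y)-i+j$ and $y'_j=(Ty)_j\ne z_j$, so \eqref{eq:invariant} holds for $(y',j)$. Each flip reduces the distance to $z$, so the first case occurs within $m$ flips. This proves the claim. Repeating at most $m$ times, we find a fixed point or learn that none exists, with $O(m^4)$ evaluations.

\smallskip
\noindent\emph{Extending a partial assignment.} Let $z$ be a fixed point and define $\tau(D)=T(z\oplus D)\oplus z$. By the first paragraph,
\begin{equation}\label{eq:level}
z\oplus D^*\in\Fix(T)\ \text{ and }\ D\subseteq D^*\quad\Longrightarrow\quad\tau(D)\subseteq D^*\ \text{ and }\ |\tau(D)|=|D|.
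\end{equation}
Let $D_0$ be the set of coordinates whose prescribed value differs from $z$. Starting from $D=D_0$, replace $D$ by $D\cup\tau(D)$ until it stops growing. Suppose that some fixed point $z\oplus D^*$ extends the assignment. By \eqref{eq:level}, the final set satisfies $D_0\subseteq D\subseteq D^*$ and $\tau(D)=D$. So $z\oplus D$ is also a fixed point that extends the assignment, and it suffices to test this one point. Listing follows by backtracking.
\end{proof}

\begin{lemma}[Two special cases]\label{lem:special}
Let $T$ be nonexpansive.
\begin{enumerate}[(a)]
\item If $T$ is monotone, then $\Fix(T)$ is a nonempty sublattice of $\{0,1\}^m$. It is defined by constraints of the form $y_i=\beta$ and $y_i\le y_j$.
\item If $T$ is fold-free, then $\Fix(T)$ is empty or is defined by constraints of the form $y_i=\beta$ and $y_i\oplus y_j=\beta$.
\end{enumerate}
In both cases the constraints can be computed in polynomial time.
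\end{lemma}

\begin{proof}
By Lemma~\ref{lem:feder}, $\Fix(T)$ is determined by its projections on pairs of coordinates, and these can be computed.

(a) Iterating $T$ from the all-zero and all-one vectors gives a least and a greatest fixed point. The meet (resp., join) of two fixed points is their majority with the least (resp., greatest) one. So $\Fix(T)$ is a sublattice. Its projections are sublattices of $\{0,1\}^2$, and these are defined by constraints of the stated form.

(b) Let $z$ and $z'=z\oplus D^*$ be fixed points, and define $\tau$ as above. On subsets of $D^*$, the map $\tau$ is nonexpansive and preserves size by \eqref{eq:level}, so it preserves inclusion. Write $\tau(\{i\})=\{\pi(i)\}$ for $i\in D^*$. For distinct $i,j\in D\subseteq D^*$, we have $\tau(D-i)\ne\tau(D-j)$, since otherwise $T$ would have a fold. Hence $\tau(D)=\tau(D-i)\cup\tau(D-j)$, and by induction $\tau(D)=\pi(D)$. As $\tau(D^*)=D^*$, the map $\pi$ is a permutation of $D^*$. The complement of a $\pi$-invariant set is $\pi$-invariant. Therefore, if a fixed point $u$ lies between $z$ and $z'$, then $z\oplus z'\oplus u$ is fixed.

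Now let $z,z',z''$ be any fixed points, with majority $u$. Then $v=z\oplus z'\oplus u$ is fixed. The point $u$ lies between $v$ and $z''$, since it equals $v$ where $z$ and $z'$ agree, and equals $z''$ elsewhere. So $v\oplus z''\oplus u=z\oplus z'\oplus z''$ is fixed. Thus $\Fix(T)$ and its projections are affine over the two-element field. Affine subsets of $\{0,1\}^2$ are defined by constraints of the stated form.
\end{proof}

\begin{lemma}[Conjunctive maps]\label{lem:conj}
Let $T$ be conjunctive. In polynomial time we can compute a poset whose lattice of lower closed sets is isomorphic to $\Fix(T)$, together with the isomorphism. We can also decide whether some fixed point has $y_i=1$ and $y_j=0$, and whether some fixed point has $y_j=0$.
\end{lemma}

\begin{proof}
Each coordinate function $T_i$ is either identically zero or the conjunction of a possibly empty set $K_i$ of coordinates. We find these data by evaluating $T$ at the all-one vector and its $m$ neighbors. Let $Z_0$ be the set of coordinates of the first kind, and draw an arc $j\to i$ for each $j\in K_i$. A set $Z$ is the zero set of a fixed point exactly when it contains $Z_0$, is closed under successors, and contains a predecessor of each vertex in $Z\setminus Z_0$.

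Let $B$ be the set of vertices reachable from $Z_0$, including $Z_0$. Let $V$ be the set of vertices outside $B$ that lie on directed cycles. Following predecessors inside a zero set leads to $Z_0$ or to a cycle. So the zero sets are exactly the sets $B\cup\mathrm{Reach}(P)$ with $P\subseteq V$, where $\mathrm{Reach}(P)$ consists of the vertices reachable from $P$. Hence restriction to $V$ is an order-isomorphism from $\Fix(T)$ onto the vectors in $\{0,1\}^V$ whose zero sets are closed under reachability. After contracting strong components, these are the lower closed sets of a poset.

If some zero set contains $j$ and avoids $i$, then so does $B$ or one of the sets $B\cup\mathrm{Reach}(\{v\})$ with $v\in V$. We test these candidates, which also settle the last question.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattices}}

By Lemma~\ref{lem:fixed}, the stable matching lattice is isomorphic to $\Fix(T)$. The empty market realizes the one-element lattice.

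\smallskip
\noindent\emph{Case (i).} If $\Gamma$ is trivial, then $T(y)_{w,j}$ is either zero or $y_{w,j-1}$. So the fixed point is unique.

\smallskip
\noindent\emph{Case (ii).} By Lemma~\ref{lem:special}(b), the nonconstant coordinates of $\Fix(T)$ split into blocks, each of which independently takes one of two complementary values. There is a least fixed point, so these values are all-zero and all-one, and the lattice is Boolean. Conversely, a network of $n$ identities, each wired to itself, has the states $\{0,1\}^n$. Apply Lemma~\ref{lem:network}.

\smallskip
\noindent\emph{Case (iii).} The lattice is distributive by Lemma~\ref{lem:special}(a) in type 2, and by Lemma~\ref{lem:conj} in type 3. Conversely, every distributive lattice is the lattice of lower closed sets of a poset $P$ \citep{birkhoff1937}. In type 2, apply Lemma~\ref{lem:clauses} to the clauses $\neg x_u\vee x_v$ for $v<u$ in $P$. In type 3, apply Lemma~\ref{lem:circuit} to $g(x)_u=\bigwedge_{v\le u}x_v$. In both cases the stable matchings correspond to the lower closed sets, and the market has size polynomial in $|P|$.

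\smallskip
\noindent\emph{Case (iv).} The stable matchings form a lattice by \citet{blair1988}. By Lemma~\ref{lem:gates}, one expansive member of $\Gamma$ supplies a relay, \textsc{and} and \textsc{copy}, and one non-conjunctive member supplies \textsc{or}. Let $X$ be a lattice with at least two elements, with join-irreducible elements $J$ and meet-irreducible elements $M$. For $x\in\{0,1\}^J$, define
\[
u_h(x)=\bigvee_{j\in J:\,j\not\le h}x_j\quad(h\in M),\qquad\qquad g(x)_j=\bigwedge_{h\in M:\,j\not\le h}u_h(x)\quad(j\in J).
\]
None of the index sets is empty. Let $a\in X$ be the join of $\{j:x_j=1\}$. Then $u_h(x)=0$ if and only if $a\le h$. So $g(x)_j=1$ if and only if every meet-irreducible element above $a$ is above $j$, that is, if and only if $j\le a$. The fixed points of $g$ are therefore the sets $\{j\in J:j\le a\}$ for $a\in X$. Ordered by inclusion, they form a lattice isomorphic to $X$. The circuit has $O(|J||M|)=O(|X|^2)$ nodes, and Lemma~\ref{lem:circuit} completes the proof. \hfill$\square$

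\section{Proof of Theorem~\ref{thm:complexity}}\label{sec:complexity}

\noindent\emph{Algorithms.} One evaluation of $T$ takes one oracle call per firm. If $\Gamma$ is substitutable, iterating $T$ from zero reaches a fixed point in at most $m$ steps. In types 1, 2 and 4, Lemma~\ref{lem:feder} solves existence and listing. It also solves stable pair, since by \eqref{eq:affine} this problem prescribes at most two coordinates. In type 3, Lemma~\ref{lem:conj} solves stable pair, and it reduces listing to listing the lower closed sets of a poset, which backtracking does with polynomial delay.

By \eqref{eq:affine}, the cost of a stable matching is an affine function of $y$. In type 2, Lemma~\ref{lem:special}(a) turns minimum cost into linear optimization over the lower closed sets of a poset. In type 1, Lemma~\ref{lem:special}(b) shows that there is no stable matching or gives $k$ independent blocks. In the latter case we optimize each block separately, and there are $2^k$ stable matchings.

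\smallskip
\noindent\emph{Counting in types 2 and 3.} Lemmas~\ref{lem:special}(a) and~\ref{lem:conj} reduce the problem to counting lower closed sets. Case (iii) of the previous section gives the reverse reduction. Both reductions preserve the count exactly.

\smallskip
\noindent\emph{Minimum cost in types 3, 5 and 6.} Given a graph $G$, apply Lemma~\ref{lem:circuit} to the identity map on $\{0,1\}^{V(G)}$, with an extra node $x_u\wedge x_v$ for each edge $uv$. Give cost $-1$ to the indicator pair of each event $x_v=1$, cost $2$ to that of each event $x_u\wedge x_v=1$, and cost zero to all other pairs. Dropping an endpoint of an edge inside the selected set lowers the cost. So the minimum cost is minus the size of a largest independent set of $G$.

\smallskip
\noindent\emph{Minimum cost and counting in type 4.} Given $G$, apply Lemma~\ref{lem:clauses} to the clauses $x_u\vee x_v$ for $uv\in E(G)$. All arcs of the implication graph go from negative to positive literals, so it is acyclic. The stable matchings correspond to the vertex covers of $G$, and hence to its independent sets. Unit costs on the indicator pairs of the events $x_v=1$ give the minimum vertex cover problem.

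\smallskip
\noindent\emph{Stable pair, listing and counting in types 5 and 6.} Here \textsc{and}, \textsc{or} and \textsc{copy} are available. Let $\varphi$ be a CNF formula on $n\ge1$ variables. Using the standard two-rail encoding, replace its $i$-th variable by $p_i$ and the negation of that variable by $q_i$. This gives a monotone formula $\varphi^+$. For $x=(p,q)\in\{0,1\}^{2n}$, let
\[
\bad(x)=\bigvee_i(p_i\wedge q_i),\qquad \ok(x)=\varphi^+(x)\wedge\bigwedge_i(p_i\vee q_i),\qquad g(x)_k=\bad(x)\vee\big(\ok(x)\wedge x_k\big).
\]
The only fixed point with $\bad=1$ is the all-one vector. The only fixed point with $\bad=\ok=0$ is the all-zero vector. The points with $\bad=0$ and $\ok=1$ are all fixed, and they are the encodings of the satisfying assignments. By Lemma~\ref{lem:circuit}, we obtain a market with exactly $2+\#\varphi$ stable matchings, where $\#\varphi$ is the number of satisfying assignments.

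Counting is therefore \#P-hard, and it is NP-hard to decide whether there is a third stable matching. An FPRAS would decide this with bounded error. An output-polynomial listing algorithm would decide it too, if stopped once its time bound for two solutions has elapsed.

For stable pair in type 6, add a node $\ok\wedge\neg\bad$ and take its indicator pair for the value one. In type 5, add the \textsc{and} gate $(C,S-b,\{a,b\},\{b\})$ from Lemma~\ref{lem:gates}, feeding $\bad$ to $a$ and $\ok$ to $b$. Its firm hires the worker in slot $b$ exactly when $\ok=1$ and $\bad=0$. In both cases, the pair is stable if and only if $\varphi$ is satisfiable.

\smallskip
\noindent\emph{Existence in type 6.} Now \textsc{not} is available as well. For a Boolean formula $\varphi$, apply Lemma~\ref{lem:circuit} to
\begin{equation}\label{eq:any}
g(x,t)=\big(x,\ \neg t\wedge\neg\varphi(x)\big).
\end{equation}
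Its fixed points are the pairs $(x,0)$ with $\varphi(x)=1$. So a stable matching exists if and only if $\varphi$ is satisfiable.

All these markets come from Lemma~\ref{lem:network} and use a fixed finite subset of $\Gamma$. \hfill$\square$

\medskip
The same tools describe the stable matchings when there is no lattice.

\begin{proposition}[Structure beyond substitutes]\label{prop:structure}
Let $\Gamma$ be a domain.
\begin{enumerate}[(a)]
\item Every $\Gamma$-market has a stable matching if and only if $\Gamma$ is substitutable.
\item In every $\Gamma$-market all stable matchings match the same workers if and only if $\Gamma$ is nonexpansive.
\item If $\Gamma$ is nonexpansive, then giving each worker the middle one of their assignments in three stable matchings yields a stable matching. In type 4, every finite median algebra arises in this way, up to a bijection that preserves majority.
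\item In type 6, for every $Q\subseteq\{0,1\}^n$ there is a $\Gamma$-market with $n$ distinguished pairs such that restriction to these pairs is a bijection from the stable matchings onto $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) One direction was shown above. For the other, a \textsc{not} wired to itself has no state.

(b) A worker is unmatched exactly when the last of the worker's bits equals one, and no firm reads this bit. Suppose that $\Gamma$ is nonexpansive and $z,z'$ are fixed points. Then $d(z,z')=d(Tz,Tz')$ is at most the number of differing bits that are read. So $z$ and $z'$ agree on all unread bits. If $\Gamma$ is expansive, wire one result of a \textsc{copy} back to its argument. This network has two states, and the last relay after the unused result leaves its output worker unmatched in exactly one of them.

(c) The majority of three vectors $y(\mu)$ gives each worker the middle assignment, so Lemma~\ref{lem:feder} applies. Given a median algebra, delete its constant coordinates and keep one coordinate from each class of equal or complementary ones. What remains is defined by the valid clauses on two distinct variables. Their implication graph is acyclic, since a cycle would force two distinct literals to be equal. In the market of Lemma~\ref{lem:clauses}, every coordinate of $y$ is a constant or a literal, so the bijection preserves majority.

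(d) Use \eqref{eq:any} with a formula for $Q$, and the indicator pairs of the events $x_i=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

Each agent now has a choice function, which is a copy of a member of the domain for its side. Let $E$ be the set of firm-worker pairs in which each agent lies in the ground set of the other. For $A\subseteq E$, let $C_F(A)$ and $R_F(A)$ be the pairs chosen and rejected by the firms, and define $C_W,R_W$ similarly. For $\mu\subseteq E$, let $D(\mu)=\{e\notin\mu:e\in C_W(\mu+e)\}$ be the set of further pairs that workers demand.

The matching $\mu$ is \emph{stable} if $C_F(\mu)=C_W(\mu)=\mu$ and no nonempty $Z\subseteq D(\mu)$ satisfies $Z\subseteq C_F(\mu\cup Z)$. This is the earlier definition when workers have ranked lists, and it is pairwise stability when all agents are path-independent. As in Lemma~\ref{lem:fixed}, it is equivalent to
\begin{equation}\label{eq:many}
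C_W(\mu)=\mu\qquad\text{and}\qquad C_F(\mu\cup D(\mu))=\mu.
\end{equation}
The list $(a,b,c)$ belongs to both domains, so $\Gamma_F$, $\Gamma_W$ and $\Gamma$ have types in $\{2,4,5,6\}$.

\smallskip
\noindent\emph{Algorithms.} We use the map of \citet{fleiner2003} and \citet{hatfield2005}, in the form
\[
\hat T(A,Y)=\big(E\setminus R_W(E\setminus Y),\ R_F(A)\big)\qquad(A,Y\subseteq E).
\]
It is monotone if $\Gamma$ is substitutable, and nonexpansive if $\Gamma$ is nonexpansive. We claim that the stable matchings are exactly the sets $A\setminus Y$ with $(A,Y)\in\Fix(\hat T)$.

At a fixed point we have $Y\subseteq A$, and $\mu=A\setminus Y$ satisfies $\mu=C_F(A)=C_W(E\setminus Y)$. By consistency, $C_W(\mu)=\mu$ and $D(\mu)\subseteq Y$. Hence $\mu\cup D(\mu)\subseteq A$, and \eqref{eq:many} follows by consistency. Conversely, let $\mu$ be stable, and put $Y=D(\mu)$ and $A=\mu\cup Y$. Then $R_F(A)=Y$. Since workers are substitutable, $C_W(E\setminus Y)\subseteq\mu$, and consistency gives equality. So $(A,Y)$ is a fixed point.

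At a fixed point, the incidence vector of $\mu$ is the difference of those of $A$ and $Y$. The algorithms of Section~\ref{sec:complexity} for existence, stable pair and minimum cost therefore apply to $\hat T$. They are not affected if several fixed points give the same matching.

\smallskip
\noindent\emph{Lattices and hardness.} If $\Gamma$ has type 2, the lattice is distributive by \citet{alkan2002}. Every $\Gamma_F$-market is one of our many-to-many markets. So the remaining claims follow from Theorems~\ref{thm:lattices} and~\ref{thm:complexity} whenever $\Gamma_F$ has the same type as $\Gamma$. Otherwise $\Gamma_F$ is nonexpansive and $\Gamma_W$ has type 5. We distinguish two cases.

If $\Gamma_F$ is substitutable, exchange the roles of firms and workers. This preserves stability and reverses the order on stable matchings \citep{blair1988}. The class of all finite lattices is closed under reversal, so both theorems apply again.

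If $\Gamma_F$ is not substitutable, then it supplies relays, \textsc{and} and \textsc{not}, and it remains to implement \textsc{copy} with a worker. Take $C\in\Gamma_W$, a set $S$ of firms, a firm $a\notin S$, and distinct $b,c\in C(S)\setminus C(S+a)$. Introduce a worker $w$ with choice function $C$. Give $a$ the list $(u,w)$, give $b$ and $c$ the lists $(w,u_b)$ and $(w,u_c)$, and give the other firms in $S$ the list $(w)$. Any further firm in the ground set of $C$ gets the empty list. In the construction of Lemma~\ref{lem:network}, treat $u$ as an input slot, and $u_b,u_c$ as output slots with no incoming wire.

Let $O=S$ if $u$ applies to $a$, and $O=S+a$ otherwise. The conditions \eqref{eq:many} at these agents determine the partners of the firms from $\mu(w)$. They require that $\mu(w)\subseteq O$, that $C(\mu(w))=\mu(w)$, and that $w$ demands no firm in $O\setminus\mu(w)$. By substitutability and consistency, this holds exactly when $\mu(w)=C(O)$. So for each input there is a unique local solution, and in it $u_b$ and $u_c$ are rejected exactly when $u$ applies to $a$. The component thus acts as a \textsc{copy} gate in Lemmas~\ref{lem:network} and~\ref{lem:circuit}, and the reductions for type 6 apply. \hfill$\square$

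\end{document}
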